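\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ep}{\varepsilon}
\newcommand{\Cr}{C^*_\lambda(G)}
\DeclareMathOperator{\cconv}{\overline{conv}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ra}{Rad}

\title{$C^*$-simplicity and the unique trace property\\ by averaging against one mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Haagerup's characterizations of $C^*$-simple groups, among them Powers' averaging property. A single mean on the group does all the averaging, and no free or topologically free action has to be produced. The same mean yields Haagerup's description of the amenable radical, and with it the characterization of groups with the unique trace property.
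\end{abstract}

\section{Introduction}

\noindent Powers, \cite{Pow}, showed in 1975 that the reduced $C^*$-algebra of the free group on two generators is simple and has only one tracial state. His method was to make the unitaries $\lambda(t)$, $t\ne e$, small in norm by averaging over their conjugates, and for almost forty years its variants were the main source of examples, see \cite{Harpe}. We now know that the method always applies. Indeed, for a discrete group $G$ these three conditions coincide:
\begin{itemize}
\item[(a)] the reduced group $C^*$-algebra $\Cr$ is simple,
\item[(b)] $G$ has a (topologically) free boundary action,
\item[(c)] $G$ has Powers' averaging property (condition (vi) of Theorem~\ref{thm:simple} below).
\end{itemize}
The equivalence of (a) and (b) is due to Kalantar and Kennedy, \cite{KK}. Breuillard, Kalantar, Kennedy and Ozawa, \cite{BKKO}, found a dynamical proof of it, and showed that the trace is unique precisely when the amenable radical is trivial. That condition is strictly weaker than (a), by Le Boudec, \cite{LB}. Haagerup, \cite{Haa}, and Kennedy, \cite{Ken}, then independently deduced (c) from (b).

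The shortest route from (a) to (c) that we know of in the literature is \cite[Sections 2 and 3]{BKKO} followed by \cite[Section 4]{Haa}; see also the expositions \cite{Oza,Raum}. One constructs the universal boundary, shows that its stabilizers are amenable, and proves that the action on it is topologically free. Extremal disconnectedness and Frol\'ik's theorem upgrade this to freeness, unless one prefers to treat one finite subset of $G$ at a time. Finally, states are moved around on the reduced crossed product, first singly and then in finite families.

Here we pass from (a) to (c) directly, and prove \cite[Theorems 4.3 and 4.5]{Haa} in full. Take an extreme point $m$ of a minimal compact convex invariant set of means on $G$. In every group, averaging against $m$ annihilates $\lambda(t)$ for all $t$ outside the amenable subgroup that fixes $m$ (Lemma~\ref{lm:outside}). To handle the remaining $t\ne e$, we regard the very quantity that should vanish as a function of the mean, and let this function act as a diagonal operator. Simplicity then forces it to be zero (Lemma~\ref{lm:main}). The universal boundary, both kinds of freeness and the crossed product drop out, and since $m$ works for all functionals at once, so does the argument with finite families. Besides basic functional analysis we quote only two textbook facts, (A) and (B) below.

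Several ingredients are borrowed. Our set of means is a model of the space of probability measures on the Furstenberg boundary, although we do not use this. Lemma~\ref{lm:dirac} is a uniform version of a theorem of Glasner, \cite[Theorem III.2.3]{Gla}, and its midpoint trick is taken from Marrakchi, \cite[Theorem 2.6]{Mar}. Lemmas~\ref{lm:mult} and~\ref{lm:outside} adapt the multiplicative domain argument of \cite[Lemma 3.1]{Haa}. The idea of testing simplicity on the cosets of an amenable stabilizer is from \cite[Section 3]{BKKO}, and relations such as \eqref{eq:fixed} are familiar from \cite{AS,Oza}. Once (c) is known, one can also build a single averaging scheme from it, see \cite[Theorem 5.1]{HK}. What we add is to start from one such scheme, and the choice of the function $u$ in Lemma~\ref{lm:main}.

\section{Means}\label{sec:means}

\noindent Let $G$ be a discrete group, with left-regular representation $\lambda$ and largest amenable normal subgroup $\ra(G)$. The canonical trace $\tau_0$ on $\Cr$ is the faithful state with $\tau_0(\lambda(t))=0$ for all $t\ne e$. Dual spaces always carry the weak$^*$ topology, and closures inside $\Cr$ are norm closures.

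A \emph{mean} is a state $\nu$ on $\ell^\infty(G)$, and we write $\int f(s)\,d\nu(s)$ for $\nu(f)$. The group acts on means by $(t.\nu)(f)=\int f(ts)\,d\nu(s)$. Suppose that $G$ acts on a unital $C^*$-algebra $A$; for $A=\Cr$ the action is $s.a=\lambda(s)a\lambda(s)^*$. For $\omega\in A^*$ and a mean $\nu$, define
\[
(s.\omega)(a)=\omega(s^{-1}.a),\qquad (\nu*\omega)(a)=\int (s.\omega)(a)\,d\nu(s),\qquad a\in A.
\]
The functional $\nu*\omega$ is linear in $\omega$, and is a state if $\omega$ is. The map $\nu\mapsto\nu*\omega$ is continuous, affine and equivariant. As finitely supported probability measures are dense among the means,
\begin{equation}\label{eq:hull}
\nu*\omega\in\cconv\{s.\omega\mid s\in G\}.
\end{equation}

By Zorn's lemma there is a minimal non-empty compact convex $G$-invariant set $K$ of means, and by the Krein--Milman theorem it has an extreme point $m$. \emph{We fix $K$ and $m$ for the rest of the paper}, and put
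\[
H=\{t\in G\mid t.m=m\}.
\]
The group $H$ is amenable. Indeed, a choice of coset representatives gives a map $p\colon G\to H$ with $p(hs)=hp(s)$ for $h\in H$, and then $f\mapsto m(f\circ p)$ is an invariant mean on $H$.

We identify probability measures on $K$ with states on $C(K)$, where $G$ acts by $(t.f)(\nu)=f(t^{-1}.\nu)$. These are the two facts that we quote.
\begin{itemize}
\item[(A)] A probability measure $\mu$ on $K$ has a barycenter $b(\mu)=\int_K\nu\,d\mu(\nu)$ in $K$, and $b$ is continuous, affine and equivariant. Since $m$ is extreme, $b(\mu)=m$ only for the point mass $\mu=\delta_m$. See \cite[Propositions 1.1 and 1.4]{Phe}.
\item[(B)] If $L$ is an amenable subgroup of $G$, then the permutation representation $\pi_L$ of $G$ on $\ell^2(G/L)$ extends to a representation of $\Cr$. In particular, the indicator function $1_L$ extends to a state on $\Cr$. See \cite[Theorems F.3.5 and G.3.2]{BHV}.
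\end{itemize}

\begin{lemma}\label{lm:dirac}
For every probability measure $\mu$ on $K$ we have $m*\mu=\delta_m$.
\end{lemma}

\begin{proof}
The map $\nu\mapsto\frac12\big(\nu+b(\nu*\mu)\big)$ from $K$ to $K$ is continuous, affine and equivariant, so it is onto by minimality. Write $m=\frac12\big(\nu+b(\nu*\mu)\big)$ with $\nu\in K$. As $m$ is extreme, $\nu=m$ and $b(m*\mu)=m$. Now apply (A).
\end{proof}

\section{The amenable radical and traces}

\noindent Let $L$ be either $\{e\}$ or $H$, and let $(\xi_{sL})$ be the standard basis of $\ell^2(G/L)$. Because $L$ fixes $m$, the formula
\[
\sigma_L(f)\,\xi_{sL}=f(s.m)\,\xi_{sL}
\]
defines a unital representation of $C(K)$ by diagonal operators. It satisfies $\pi_L(t)\sigma_L(f)\pi_L(t)^*=\sigma_L(t.f)$, so it is equivariant when $G$ acts on $B(\ell^2(G/L))$ by conjugation with $\pi_L$.

\begin{lemma}\label{lm:mult}
Let $\psi$ be a state on $B(\ell^2(G/L))$, and put $\varphi=m*\psi$. For all $f\in C(K)$ and $T\in B(\ell^2(G/L))$,
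\[
\varphi(T\sigma_L(f))=f(m)\,\varphi(T)=\varphi(\sigma_L(f)T).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:dirac}, $\varphi\circ\sigma_L=m*(\psi\circ\sigma_L)=\delta_m$. Hence $d=\sigma_L(f)-f(m)1$ satisfies $\varphi(d^*d)=\varphi(dd^*)=0$, and the Cauchy--Schwarz inequality gives $\varphi(Td)=\varphi(dT)=0$.
\end{proof}

\begin{lemma}\label{lm:outside}
If $t\in G\setminus H$, then $(m*\omega)(\lambda(t))=0$ for every $\omega\in\Cr^*$.
\end{lemma}

\begin{proof}
States span the dual, so we may take $\omega$ to be a state. Extend it to a state $\psi$ on $B(\ell^2(G))$; then $\varphi=m*\psi$ extends $m*\omega$. Choose $f\in C(K)$ with $f(m)=1$ and $f(t^{-1}.m)=0$. Lemma~\ref{lm:mult}, with $L=\{e\}$, gives
\[
\varphi(\lambda(t))=\varphi\big(\lambda(t)\sigma_L(f)\big)=\varphi\big(\sigma_L(t.f)\lambda(t)\big)=f(t^{-1}.m)\,\varphi(\lambda(t))=0.\qedhere
\]
\end{proof}

\noindent Norm estimates are obtained from such identities by the usual separation argument.

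\begin{lemma}\label{lm:HB}
Let $a\in\Cr$. If, for each $\omega\in\Cr^*$, some element of $\cconv\{s.\omega\mid s\in G\}$ vanishes at $a$, then $0\in\cconv\{\lambda(s)a\lambda(s)^*\mid s\in G\}$.
\end{lemma}

\begin{proof}
If not, the Hahn--Banach theorem provides $\omega$ with $\re\,(s.\omega)(a)\ge1$ for all $s\in G$. Then $\re\rho(a)\ge1$ for all $\rho\in\cconv\{s.\omega\mid s\in G\}$.
\end{proof}

\noindent This is already enough for \cite[Theorems 3.3 and 4.3, Corollary 4.4]{Haa}.

\begin{theorem}[Breuillard--Kalantar--Kennedy--Ozawa; Haagerup]\label{thm:trace}
For an element $t$ of a group $G$, the following are equivalent:
\begin{enumerate}
\item $t\notin\ra(G)$,
\item $0\in\cconv\{\lambda(sts^{-1})\mid s\in G\}$,
\item every tracial state on $\Cr$ vanishes at $\lambda(t)$.
\end{enumerate}
Consequently, $\tau_0$ is the only tracial state exactly when $\ra(G)=\{e\}$, and exactly when \textup{(ii)} holds for all $t\ne e$.
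\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). The subgroup $\bigcap_{s\in G}sHs^{-1}$ is normal and amenable, so it does not contain $t$. Replacing $t$ by a conjugate, we may assume that $t\notin H$. Now combine Lemma~\ref{lm:outside}, \eqref{eq:hull} and Lemma~\ref{lm:HB}.

(ii) $\Rightarrow$ (iii). A tracial state is constant on the closed convex set in (ii).

(iii) $\Rightarrow$ (i). By (B), $1_{\ra(G)}$ extends to a state, which is tracial since $\ra(G)$ is normal.
\end{proof}

\section{$C^*$-simple groups}

\noindent We come to the main step. The next lemma takes the place of the implication (a) $\Rightarrow$ (b) in earlier proofs.

\begin{lemma}\label{lm:main}
If $\Cr$ is simple, then $m*\omega=\omega(1)\tau_0$ for every $\omega\in\Cr^*$.
\end{lemma}

\begin{proof}
The two functionals agree at $1$. Fix $t\ne e$, and define $u\in C(K)$ by
\[
u(\nu)=(\nu*\omega)(\lambda(t)).
\]
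We must show that $u(m)=0$. By equivariance, $u(s.m)=(m*\omega)(\lambda(s^{-1}ts))$. According to Lemma~\ref{lm:outside}, this is zero unless $s^{-1}ts\in H$, that is, unless $tsH=sH$. Therefore
\begin{equation}\label{eq:fixed}
\pi_H(t)\,\sigma_H(u)=\sigma_H(u).
\end{equation}

By (B), $\pi_H$ extends to a representation of $\Cr$, which is faithful by simplicity. We may thus view $\tau_0$ as a state on its image, and extend it to a state $\psi$ on $B(\ell^2(G/H))$. Since $\psi(\pi_H(s^{-1}ts))=0$ for all $s\in G$, the state $\varphi=m*\psi$ vanishes at $\pi_H(t)$. Lemma~\ref{lm:mult} and \eqref{eq:fixed} now give
\[
u(m)=\varphi(\sigma_H(u))=\varphi\big(\pi_H(t)\sigma_H(u)\big)=u(m)\,\varphi(\pi_H(t))=0.\qedhere
\]
\end{proof}

\noindent We also need a standard comparison of norms, a slight extension of \cite[Lemma 4.1]{Haa}.

\begin{lemma}\label{lm:dom}
If $\alpha$ and $\beta$ are finitely supported functions on $G$ with $|\alpha|\le\beta$, then $x=\sum_g\alpha(g)\lambda(g)$ and $y=\sum_g\beta(g)\lambda(g)$ satisfy $\|x\|\le\|y\|$.
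\end{lemma}

\begin{proof}
For each $\xi\in\ell^2(G)$ we have $|x\xi|\le y|\xi|$ pointwise on $G$.
\end{proof}

\noindent The following is \cite[Theorem 4.5]{Haa}; compare \cite[Theorem 6.3]{Ken}. (What we call $s.\varphi$ is $s^{-1}.\varphi$ in \cite{Haa}, which does not affect the orbits.)

\begin{theorem}[Haagerup; Kennedy]\label{thm:simple}
For a group $G$, the following are equivalent:
\begin{enumerate}
\item $\Cr$ is simple,
\item every state $\varphi$ on $\Cr$ has $\tau_0$ in the weak$^*$ closure of $\{s.\varphi\mid s\in G\}$,
\item every state $\varphi$ on $\Cr$ has $\tau_0\in\cconv\{s.\varphi\mid s\in G\}$,
\item every $\omega\in\Cr^*$ has $\omega(1)\tau_0\in\cconv\{s.\omega\mid s\in G\}$,
\item whenever $t_1,\dots,t_r\in G\setminus\{e\}$,
\[
0\in\cconv\big\{\lambda(s)\big(\lambda(t_1)+\dots+\lambda(t_r)\big)\lambda(s)^*\mid s\in G\big\},
\]
\item whenever $t_1,\dots,t_r\in G\setminus\{e\}$ and $\ep>0$, one can find $s_1,\dots,s_n\in G$ with
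\[
\Big\|\frac1n\sum_{k=1}^n\lambda(s_kt_js_k^{-1})\Big\|<\ep,\qquad j=1,\dots,r.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iv). This is Lemma~\ref{lm:main} together with \eqref{eq:hull}.

(iv) $\Rightarrow$ (v). Apply Lemma~\ref{lm:HB} to $a=\sum_j\lambda(t_j)$, at which $\tau_0$ vanishes.

(v) $\Rightarrow$ (vi). Some convex combination in (v) has norm less than $\ep$, and we may take its coefficients rational. Allowing repetitions among the $s_k$, it has the form $\frac1n\sum_{k}\sum_j\lambda(s_kt_js_k^{-1})$. By Lemma~\ref{lm:dom}, keeping only the terms with a given $j$ does not increase the norm.

(vi) $\Rightarrow$ (ii). Let $\varphi$ be a state, and let $t_j$, $\ep$ and $s_k$ be as in (vi). For each $j$, suitable scalars $\theta_{jk}$ of modulus one and Lemma~\ref{lm:dom} give
\[
\frac1n\sum_{k=1}^n\big|\varphi(\lambda(s_kt_js_k^{-1}))\big|
=\varphi\Big(\frac1n\sum_{k=1}^n\theta_{jk}\,\lambda(s_kt_js_k^{-1})\Big)<\ep.
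\]
Summing over $j$, we find a $k$ with $\sum_j|(s_k^{-1}.\varphi)(\lambda(t_j))|<r\ep$. This proves (ii), because on states the weak$^*$ topology is that of pointwise convergence on $\lambda(G)$.

(ii) $\Rightarrow$ (iii) is immediate.

(iii) $\Rightarrow$ (i). Let $I$ be a proper closed two-sided ideal, and let $\varphi$ be a state that vanishes on $I$. Every $s.\varphi$ vanishes on $I$, and hence so does $\tau_0$. As $\tau_0$ is faithful, $I=0$.
\end{proof}

\section{Summary}

\noindent The proofs of Theorems~\ref{thm:trace} and~\ref{thm:simple} are complete, and nothing below is needed for them. We close by placing the mean $m$ among the other known criteria, including the boundary conditions that are quoted from earlier work in \cite[Section 5]{Haa}. An action on a compact Hausdorff space is a \emph{boundary action} if the orbit closure of each probability measure contains every point mass. Such an action is minimal.

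\begin{theorem}\label{thm:summary}
For a group $G$, with $m$ as in Section~\ref{sec:means}, the following are equivalent:
\begin{enumerate}
\item $\Cr$ is simple,
\item $m*\omega=\omega(1)\tau_0$ for every $\omega\in\Cr^*$,
\item $\Cr$ has the Dixmier property: the closed convex hull of the unitary conjugates of any element contains a scalar,
\item for each finite $F\subseteq G\setminus\{e\}$, every amenable subgroup has a conjugate disjoint from $F$,
\item $G$ has a free boundary action.
\end{enumerate}
\end{theorem}

\noindent Condition (iii) appears in \cite[Theorem 5.3]{Haa}, condition (iv) in \cite[Theorem 1.1]{Ken}, and condition (v) in \cite{KK,BKKO}. The proof of (v) $\Rightarrow$ (iv) follows an argument of Caprace and Le Boudec recorded in \cite[Section 4]{Ken}. That of (iv) $\Rightarrow$ (v) combines ideas of Glasner, Frol\'ik and \cite[Proposition 2.4]{BKKO}; it is the work that Lemma~\ref{lm:main} allowed us to skip.

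\begin{proof}
Lemma~\ref{lm:main} says that (i) implies (ii), and Lemma~\ref{lm:HB}, applied to $a-\tau_0(a)1$, shows that (ii) implies (iii). Under (iii), a closed ideal containing a non-zero $a\ge0$ contains the invertible element $\tau_0(a)1$, so (i) holds.

(i) $\Leftrightarrow$ (iv). If (i) holds and $L$ is amenable, apply Theorem~\ref{thm:simple}~(ii) to the state $1_L$. If (iv) holds, conjugate $t_1,\dots,t_r$ simultaneously out of $H$; then Lemmas~\ref{lm:outside} and~\ref{lm:HB} give Theorem~\ref{thm:simple}~(v).

(v) $\Rightarrow$ (iv). An amenable subgroup $L$ fixes a probability measure $\mu$ on the boundary. The set of probability measures moved by every element of $F$ is open and contains a point mass, so it contains some $s.\mu$. Then $F\cap sLs^{-1}=\emptyset$.

(iv) $\Rightarrow$ (v). Let $X=\overline{G.m}\subseteq K$. By Lemma~\ref{lm:dirac}, \eqref{eq:hull} and Milman's converse to the Krein--Milman theorem, the orbit closure of any probability measure on $X$ contains $\delta_m$. So $G\curvearrowright X$ is a boundary action.

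Let $t\ne e$. If $t$ fixed a non-empty open subset of $X$ pointwise, then finitely many translates of that set would cover $X$. A finite set of conjugates of $t$ would then meet every conjugate of $H$, contrary to (iv). It follows that if $U\subseteq X$ is a maximal open set with $U\cap t.U=\emptyset$, then $t^{-1}.U\cup U\cup t.U$ is dense in $X$. Hence a fixed point of $t$ must lie in $\overline U\cap t.\overline U$.

For $x\in X$ we have $x*\delta_m=\delta_x$, by Lemma~\ref{lm:dirac}, equivariance and continuity. In other words, $\int f(s.m)\,dx(s)=f(x)$ for $f\in C(X)$. By Urysohn's lemma, the continuous function $x\mapsto\int 1_U(s.m)\,dx(s)$ therefore equals $1$ on $U$ and $0$ on $t.U$. Thus $\overline U\cap t.\overline U=\emptyset$, and $t$ has no fixed point.
\end{proof}

\noindent Furman's theorem, \cite{Fur}, that $\ra(G)$ consists of the elements acting trivially on every boundary, is also contained in this proof. An element outside $\ra(G)$ moves a point of $G.m\subseteq X$. Conversely, if $t$ moves a point of some boundary, then the argument for (v) $\Rightarrow$ (iv), with $F=\{t\}$ and $L=\ra(G)$, shows that $t\notin\ra(G)$.

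\end{document}
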